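\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PR}{\mathbb{P}}

\title[A short proof of infinite cycles on trees]{A short proof of the existence of infinite cycles in the random stirring model on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hammond showed that, on a rooted tree of bounded degree in which every vertex has two or more offspring, the random stirring model has infinite cycles for all large values of its parameter $T$. We give a short, self-contained proof, based on one inequality for the probability that the cyclic-time random walk descends $n$ generations. The inequality shows that $T \geq 1000$ always suffices, and that $T \geq 3/(d+1)$ suffices if every vertex has at least $d \geq 3$ offspring.
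\end{abstract}

\maketitle

\section{Introduction}

Several quantum systems can be represented by random permutations, in such a way that order at low temperature corresponds to long cycles. Feynman \cite{feynman} proposed this picture for liquid helium, and T\'oth \cite{toth} developed it for the Heisenberg ferromagnet. In T\'oth's representation, a cycle is traced out by a walker in a random environment that is periodic in time. For one period, the walker is a simple random walk. Afterwards it may meet its own past and be forced to undo its earlier steps. This is what makes long cycles hard to find, even on a tree. We show here that, on a tree, one can find them while keeping almost no account of the walker's past.

\subsection{Main results}

Let $G$ be a graph of bounded degree. Put a particle on each vertex and an independent Poisson clock of rate one on each edge. When a clock rings, the particles at the two ends of its edge change places. Let $\sigma_T(v)$ be the position at time $T$ of the particle that began at $v$. The random permutation $\sigma_T$ is the \emph{random stirring model with parameter $T$}.

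Our purpose is to give a new proof of the main theorem of Hammond~\cite{hammond}.

\begin{theorem}\label{thmone}
Let $G$ be an infinite rooted tree of bounded degree in which every vertex has at least two offspring. There is a finite $T_0$ such that, for each $T \geq T_0$, the permutation $\sigma_T$ almost surely has an infinite cycle. One may take $T_0 = 1000$.
\end{theorem}

With three or more offspring, the same inequality gives a much smaller value of~$T_0$.

\begin{theorem}\label{thmtwo}
If, in addition, every vertex has at least $d \geq 3$ offspring, then one may take $T_0 = 3/(d+1)$.
\end{theorem}

The corresponding bound in the first arXiv version of \cite{hammond} is $T_0 = 101/d$, for $d \geq 55$. On the $d$-ary tree, all cycles are finite when $T \leq 1/d$, by comparison with percolation. So Theorem~\ref{thmtwo} is within a factor of three of the best possible.

\subsection{Literature on the random stirring model}

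The model goes back to Harris \cite{harris}. Its long cycles on the complete graph were described by Schramm \cite{schramm}. On $\mathbb{Z}^d$, infinite cycles at large $T$ were obtained for $d \geq 5$ by Elboim and Sly \cite{elboimsly}, and for $d \geq 3$ in a recent preprint of Klippel \cite{klippel}. Both proofs are long.

On regular trees of degree five or more, Angel \cite{angel} found infinite cycles for $T$ in a bounded interval. The transition near $T = 1/d$ is studied in \cite{hammondtwo,bu,belr}, and Galton--Watson trees of infinite mean are treated in \cite{klm}.

The work closest to ours is \cite{hammond} and its simplification by Hammond and Hegde \cite{hh}. The proof in \cite{hammond} follows an evolving set of ``useful bars'' which obstruct the walker's return to the root. It uses renewal theory and a coupling to show that such bars are created, bounds the number destroyed when the walker retreats, and compares their number with a random walk of positive drift. In \cite{hh}, the creation step is simplified and the rest of the scheme is kept. The result there covers more general loop models, and is stated for trees with at least sixteen offspring per vertex.

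The proof below has no such evolving set, and so needs none of these steps. It retains from \cite{hammond} the idea that a retreating walker is liable to stray into a subtree that it has never seen. Restarting the walk in such a subtree is a familiar device: see \cite{angel,hammond}, and Collevecchio \cite{collevecchio} for other self-interacting walks. Inequalities for the probability of reaching generation $n$ were used near the critical point by Bj\"ornberg and Ueltschi \cite{bu}. What we add is an estimate at a single vertex (Lemma~\ref{lemfork}) and a way of summing it along a line of descent (Section~\ref{secsum}). The summation is modelled on the classical fact that a critical branching process of finite, nonzero variance survives for $k$ generations with probability of order $1/k$.

\subsection{The cyclic-time random walk}

From now on, $G$ is a tree of bounded degree with root $\phi$, and every vertex has at least $d \geq 2$ offspring. For $v \neq \phi$, let $e_v$ be the edge from $v$ to its parent, and let $G_v$ be the tree formed by $v$ and its descendants.

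If the clock on the edge $e$ rings at time $h \in [0,T)$, we say that $e$ carries a \emph{bar} of \emph{height} $h$. The bars form a Poisson process of unit intensity on $E(G) \times [0,T)$. Almost surely their heights are distinct and nonzero. A bar is \emph{at} a vertex if its edge is incident to that vertex.

The \emph{cyclic-time random walk} $Y$ of \cite{toth,angel} is the right-continuous process that crosses an edge at time $t > 0$ exactly when that edge is incident to $Y(t-)$ and carries a bar of height $t \bmod T$. We write $\PR_v$ when $Y(0) = v$. Two properties are immediate.
\begin{itemize}
\item During $[0,T]$, the process $Y$ is a simple random walk which crosses each incident edge at rate one.
\item We have $Y(jT) = \sigma_T^j(v)$ for $j \geq 0$. Since $\sigma_T$ is a permutation, $Y$ has finite range if and only if $Y(jT) = v$ for some $j \geq 1$, that is, if and only if the cycle of $v$ is finite. In this case $Y$ repeats itself with period $jT$.
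\end{itemize}

For $v \neq \phi$, the \emph{excursion from $v$} is the walk from $v$, killed when it first crosses $e_v$. Its \emph{record} is the list of the distinct vertices of $G_v$ that it visits, in order of first visit. Let $V_j$ be the first vertex in the record at distance $j$ from $v$. If there is such a vertex, we say that the excursion \emph{descends $j$ generations}. Set
\[
 p_j(v) = \PR_v \big( \text{the excursion descends $j$ generations} \big) \, , \qquad
 \pi_j = \inf_{v \neq \phi} p_j(v) \, .
\]
Thus $1 = \pi_0 \geq \pi_1 \geq \cdots$. Finally, put
\[
 \theta = \frac{d}{d+1} \, , \qquad
 \eta = \PR \big( \mathrm{Poisson}((d+1)T) \geq 2 \big) \, , \qquad
 \alpha_k = \theta \, ( \theta \eta + \pi_{k-1} - 1 ) \, .
\]
Both theorems come from the following inequality, whose right-hand side does not depend on $n$.

\begin{proposition}\label{propone}
For all $T > 0$ and all integers $n \geq k \geq 1$,
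\begin{equation}\label{eqmain}
 \pi_n \, \geq \, \alpha_k \pi_{k-1} - \frac{d}{d-1} \cdot \frac{1 - \pi_k}{k} \, .
\end{equation}
\end{proposition}

For fixed $k$ and large $T$, simple random walk shows that $\pi_k$ is at least about $1/2$. The first term on the right is then at least about $1/18$, while the second is at most $2/k$. Section~\ref{secproofs} contains the proofs of the proposition and of Theorem~\ref{thmone}. Theorem~\ref{thmtwo} is the case $k = 1$, whose arithmetic is in Appendix~\ref{app}.

\section{Proofs}\label{secproofs}

\subsection{Preliminaries}

We begin with the simple random walk estimate.

\begin{lemma}\label{lemsrw}
For $k \geq 1$, we have $\pi_k \geq \frac12 - \frac{k}{T}$.
\end{lemma}

\begin{proof}
Run a simple random walk from $v \neq \phi$, at rate one on each edge. Let $Z(t)$ be its generation minus that of $v$, and let $\zeta$ be the hitting time of $\{-1,k\}$ by $Z$. Before $\zeta$, the process $Z$ increases at rate at least two and decreases at rate one. So, when stopped at $\zeta$, the process $Z(t) - t$ is a submartingale and $2^{-Z(t)}$ is a supermartingale. These give $\mathbb{E}\zeta \leq k$ and $\PR(Z(\zeta) = -1) \leq 1/2$. By Markov's inequality,
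\[
 p_k(v) \geq \PR \big( Z(\zeta) = k, \ \zeta < T \big) \geq \tfrac12 - \tfrac{k}{T} \, . \qedhere
\]
\end{proof}

Next we show that, on first entering a subtree, the walk explores at least as much of it as a new walk would. Call a property of records \emph{increasing} if it is preserved when further vertices are appended. Descending $j$ generations is an example. If $Y$ first hits $w$ at time $H$, its \emph{first excursion from $w$} is $Y(H + \cdot)$, killed when it next crosses $e_w$.

\begin{lemma}\label{lemrestart}
Let $v \neq \phi$ and $w \in G_v$, and let $H$ be the hitting time of $w$. Under $\PR_v$, condition on $H < \infty$ and on the path of $Y$ during $[0,H]$. Then the record of the first excursion from $w$ has any given increasing property with at least the probability that the record has this property under $\PR_w$.
\end{lemma}

\begin{proof}
We may suppose that $w \neq v$. Reveal the bars on all edges outside $E(G_w) \cup \{e_w\}$. Then run $Y$, inspecting $e_w$ at the current height whenever $Y$ is at the parent of $w$. The first bar on $e_w$ is found at time $H$. Let $h$ be its height, and let $I$ be the set of heights inspected. The revealed data determine $Y$ on $[0,H]$. Given these data, the other bars on $e_w$ form a Poisson process on $[0,T) \setminus I$, and the bars in $G_w$ independently have their original law.

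Delete the bar $(e_w,h)$, add an independent Poisson process of bars on $\{e_w\} \times I$, and subtract $h$ from all heights modulo $T$. The bars on $E(G_w) \cup \{e_w\}$ now have their unconditioned law, so the excursion $Y'$ from $w$ that they define has the same law as under $\PR_w$.

The first excursion of $Y$ from $w$ agrees with $Y'$ until $Y'$ meets an added bar or $Y$ meets the deleted one. In the first case, $Y'$ is killed. In the second, $Y'$ is at $w$ at a positive multiple of $T$, and from then on it repeats itself. In neither case does $Y'$ visit another new vertex of $G_w$. Hence the record of $Y'$ is an initial segment of the record of the first excursion of $Y$ from $w$.
\end{proof}

The first jump of the walk from $v$ is across the lowest bar at $v$, if there is one. This fact and Lemma~\ref{lemrestart}, applied at $V_1, V_2, \ldots$, give
\begin{equation}\label{eqpos}
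 \pi_1 \geq \theta \big( 1 - e^{-(d+1)T} \big)
 \qquad \text{and} \qquad
 \pi_n \geq \pi_1^n > 0 \, .
\end{equation}

\subsection{Forks}

Suppose that an excursion descends $k$ generations below one offspring of its starting point, but does not descend $n$. It must then come back, and it may try again below another offspring.

\begin{definition}
Let $1 \leq k \leq n$. An excursion from $y$ has a \emph{$(k,n)$-fork} if $V_k$ and $V_n$ exist and lie in the descendant trees of different offspring of $y$.
\end{definition}

This is an increasing property of the record. We have no control over the height at which the walk comes back to $y$, but we need none. It is enough to note that the walk can close its cycle only by crossing the highest bar at $y$.

\begin{lemma}\label{lemfork}
For $y \neq \phi$ and $1 \leq k \leq n$,
\[
 \PR_y \big( \text{there is a $(k,n)$-fork} \big) \, \geq \, \frac{d-1}{d} \, \pi_n \, \big( \alpha_k - p_n(y) \big)^+ \, .
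\]
\end{lemma}

\begin{proof}
We may suppose that $\alpha_k > 0$. Let $y$ have $c \geq d$ offspring. For each offspring $z$, let $\tau_z$ be the first time that $Y$ crosses an edge at $y$ other than $e_z$. Before $\tau_z$, the walk stays in $G_z \cup \{y\}$. Let $A_z$ be the event that $\tau_z < \infty$ and that, before $\tau_z$, the walk reaches distance $k$ from $y$ but not distance $n$. On $A_z$ the first jump is to $z$, so these events are disjoint. Let $A$ be their union. We will show that
\begin{align}
 \PR_y \big( \text{there is a $(k,n)$-fork} \big) &\geq \tfrac{d-1}{d} \, \pi_n \, \PR_y(A) \, , \label{eqone} \\
 \PR_y(A) &\geq \alpha_k - p_n(y) \, . \label{eqtwo}
\end{align}

For \eqref{eqone}, fix $z$. Reveal the bars on $E(G_z) \cup \{e_z\}$. Reveal also the heights of the remaining bars at $y$, but not their edges. These data determine $\tau_z$ and whether $A_z$ occurs. Given the data, the edge crossed at time $\tau_z$ is uniform among the $c$ edges at $y$ other than $e_z$. So, on $A_z$, with conditional probability $(c-1)/c \geq (d-1)/d$, the walk jumps at time $\tau_z$ to an offspring $w \neq z$. This is its first visit to $w$. By Lemma~\ref{lemrestart}, it then reaches distance $n$ from $y$ before leaving $G_w$ with conditional probability at least $\pi_{n-1} \geq \pi_n$. In that case $V_k \in G_z$ and $V_n \in G_w$. Summing over $z$ gives \eqref{eqone}.

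For \eqref{eqtwo}, consider three events.
\begin{itemize}
\item[$B$:] The lowest bar at $y$ leads to an offspring, and the highest bar at $y$ lies on a different edge from the lowest.
\item[$C$:] The first jump of $Y$ is to an offspring, and the first excursion from that offspring does not descend $k-1$ generations.
\item[$D$:] The excursion from $y$ descends $n$ generations.
\end{itemize}
We claim that $B \setminus (C \cup D) \subseteq A$. On the left-hand event, let $z$ be the offspring to which $Y$ first jumps. Before $\tau_z$, the walk reaches distance $k$ from $y$, because $C$ fails. It does not reach distance $n$, because $D$ fails. Suppose that $\tau_z = \infty$. Then $Y$ has finite range, so $Y(jT) = y$ for some $j \geq 1$. After its last jump before time $jT$, the walk waits at $y$ until time $jT$ without meeting a bar. That jump therefore crosses the highest bar at $y$, which is not on $e_z$. This contradicts $\tau_z = \infty$, and the claim follows.

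Write $q = c/(c+1) \geq \theta$. The number of bars at $y$ is Poisson with mean $(c+1)T$. Given their heights, their edges are independent and uniform among the $c+1$ edges at $y$. Hence $\PR_y(B) \geq q^2 \eta$. Lemma~\ref{lemrestart} gives $\PR_y(C) \leq q(1 - \pi_{k-1})$, and $\PR_y(D) = p_n(y)$. Thus
\[
 \PR_y(A) \, \geq \, q \, ( q\eta + \pi_{k-1} - 1 ) - p_n(y) \, \geq \, \alpha_k - p_n(y) \, ,
\]
where the last step uses $q \geq \theta$ and $\alpha_k > 0$.
\end{proof}

\subsection{Summing over the position of the fork}\label{secsum}

We now classify the excursions that descend $n$ generations according to the last common ancestor of $V_k$ and $V_n$.

\begin{proof}[Proof of Proposition~\ref{propone}]
We may suppose that $\alpha_k > 0$, since otherwise the right-hand side of \eqref{eqmain} is not positive. Fix $v \neq \phi$ and work under $\PR_v$. For $0 \leq j < k$, let $F_j$ be the event that $V_j$ exists and the first excursion from $V_j$ has a $(k-j,n-j)$-fork. Let $F_k$ be the event that $V_k$ exists and the first excursion from $V_k$ descends $n-k$ generations.

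Until it hits $V_j$, the walk is at distance less than $j$ from $v$. Therefore, on $F_j$, both $V_k$ and $V_n$ are found during the first excursion from $V_j$, and their last common ancestor is $V_j$. So $F_0, \ldots, F_k$ are disjoint, and
\begin{equation}\label{eqsum}
 p_n(v) \geq \sum_{j=0}^{k} \PR_v(F_j) \, .
\end{equation}

The event $\{V_j = y\}$ is determined by the walk up to its first visit to $y$. Lemma~\ref{lemrestart} thus gives $\PR_v(F_k) \geq \pi_k \pi_n$, and also
\begin{equation}\label{eqaverage}
 \sum_y \PR_v(V_j = y) \, p_{n-j}(y) \leq p_n(v) \, .
\end{equation}
Now let $j < k$. Apply Lemmas~\ref{lemrestart} and~\ref{lemfork} at $V_j$, noting that $\pi_{n-j} \geq \pi_n$ and $\alpha_{k-j} \geq \alpha_k$. We obtain
\begin{align*}
 \PR_v(F_j)
 &\geq \frac{d-1}{d} \, \pi_n \sum_y \PR_v(V_j = y) \big( \alpha_k - p_{n-j}(y) \big) \\
 &\geq \frac{d-1}{d} \, \pi_n \big( \alpha_k \pi_{k-1} - p_n(v) \big) \, .
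\end{align*}
The second line uses \eqref{eqaverage} and $\sum_y \PR_v(V_j = y) = p_j(v) \geq \pi_{k-1}$. Hence \eqref{eqsum} yields
\[
 p_n(v) \, \geq \, \pi_n \Big( \pi_k + k \, \frac{d-1}{d} \big( \alpha_k \pi_{k-1} - p_n(v) \big) \Big) \, .
\]
Let $v$ run through a sequence along which $p_n(v) \to \pi_n$. Then divide by $\pi_n$, which is positive by \eqref{eqpos}. The result is
\[
 1 \, \geq \, \pi_k + k \, \frac{d-1}{d} \big( \alpha_k \pi_{k-1} - \pi_n \big) \, ,
\]
and this rearranges to \eqref{eqmain}.
\end{proof}

\subsection{Establishing the main result}

\begin{proof}[Proof of Theorem~\ref{thmone}]
Take $d = 2$, $k = 50$ and $T \geq 1000$. Then $\theta = 2/3$ and $\eta \geq 0.99$, while Lemma~\ref{lemsrw} gives $\pi_{49} \geq \pi_{50} \geq 0.45$. By Proposition~\ref{propone}, for every $n \geq 50$,
\[
 \pi_n \, \geq \, \tfrac23 \, ( 0.66 + 0.45 - 1 ) \cdot 0.45 - 2 \cdot \frac{0.55}{50} \, = \, 0.011 \, .
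\]

It remains to see that there is almost surely an infinite cycle whenever $\pi_\infty := \inf_n \pi_n$ is positive. For $v \neq \phi$, let $S_v$ be the event that the excursion from $v$ descends $n$ generations for every $n$. This event has probability at least $\pi_\infty$. When it occurs, the walk from $v$ has infinite range, so the cycle of $v$ is infinite. Moreover, $S_v$ depends only on the bars on $E(G_v) \cup \{e_v\}$. As $v$ ranges over generation $m \geq 1$, which has at least $2^m$ vertices, the events $S_v$ are therefore independent. The probability that every cycle is finite is thus at most $(1 - \pi_\infty)^{2^m}$, and we let $m \to \infty$.
\end{proof}

\appendix
\section{The proof of Theorem~\ref{thmtwo}}\label{app}

Let $d \geq 3$ and $(d+1)T \geq 3$. Since $e^{3} > 20$, the definitions and \eqref{eqpos} give
\[
 \theta \geq \frac34 \, , \qquad
 \eta \geq 1 - 4e^{-3} \geq \frac45 \, , \qquad
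 \pi_1 \geq \frac34 \cdot \frac{19}{20} = \frac{57}{80} \, .
\]
Apply Proposition~\ref{propone} with $k = 1$, recalling that $\pi_0 = 1$. For every $n \geq 1$,
\[
 \pi_n \, \geq \, \theta^2 \eta - \frac{d}{d-1} \, (1 - \pi_1)
 \, \geq \, \frac{9}{20} - \frac32 \cdot \frac{23}{80} \, = \, \frac{3}{160} \, .
\]
So $\pi_\infty > 0$, and the last paragraph of the proof of Theorem~\ref{thmone} applies. \qed

\end{document}
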